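\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}
\newcommand{\ole}{\preccurlyeq}
\newcommand{\oge}{\succcurlyeq}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bieberbach polynomials and modulus of continuity]
{Convergence of Bieberbach polynomials: the critical modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30E10, 41A10, 30C40}
\keywords{Bieberbach polynomials, conformal mapping, uniform convergence,
H\"older domains, John domains}

\begin{abstract}
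We prove that Bieberbach polynomials converge uniformly in a Jordan domain if
the conformal mapping of the disk onto this domain has modulus of continuity
$O(\exp(-c(\log 1/t)^{\gamma}))$ with $\gamma>1/9$. Nothing is assumed about
the exterior, so that all H\"older and John domains are covered, as well as
inward pointing cusps of arbitrary order. The exponent is exact: for
$\gamma=1/9$ we construct a domain whose Bieberbach polynomials are unbounded
at a dense set of boundary points.
\end{abstract}
\maketitle

\section{Introduction}

Consider a bounded Jordan domain $G$ with a marked point $z_0$, and write
$$\|f\|_2:=\left(\iint_G|f|^2\,dxdy\right)^{1/2},\qquad
\|f\|_\infty:=\sup_G|f|.$$
Among the polynomials $P$ of degree at most $n$ with $P(z_0)=0$ and
$P'(z_0)=1$, exactly one minimizes $\|P'\|_2$. This is the Bieberbach
polynomial $B_n$ \cite{Bi}. Under the same normalization, it is characterized
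by
\begin{equation}\label{orth}
\iint_G P\,\ov{B_n'}\,dxdy=P(z_0)\,\|B_n'\|_2^2,\qquad \deg P\le n-1.
\end{equation}
Let $\varphi$ map $G$ conformally onto a disk centered at the origin, with
$\varphi(z_0)=0$ and $\varphi'(z_0)=1$. Then
\begin{equation}\label{mean}
\eps_n:=\|\varphi'-B_n'\|_2\to0,\qquad n\to\infty,
\end{equation}
and $B_n\to\varphi$ on compact subsets of $G$ (see \cite{Ga1}).

The question of which domains have $\|\varphi-B_n\|_\infty\to0$ goes back to
Keldysh \cite{Ke}. He proved this for sufficiently smooth boundaries, and showed
that it fails in general. The smoothness assumptions were weakened by Mergelyan
\cite{Me} and Suetin \cite{Su}. Simonenko \cite{Si} reached Lipschitz domains,
and Andrievskii \cite{An1} reached all quasidisks. See also Gaier \cite{Ga2} for
rates of convergence, and the survey of Aptekarev \cite{Ap}.

The results known to us beyond quasidisks concern boundaries made of finitely
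many quasiconformal or smoother arcs, with conditions on their tangency. They are
due to Andrievskii \cite{An2}, Andrievskii and Gaier \cite{AG}, Pritsker
\cite{Pr}, Abdullayev \cite{Ab} and others. Andrievskii and Pritsker \cite{AP}
proved convergence for quasianalytic arcs meeting at outward cusps of power
type, and gave an example of divergence at an outward cusp. They asked for the
critical order of tangency, as a way of describing the domains of uniform
convergence.

The usual proofs estimate $\eps_n$ first, and then pass to the uniform norm by
a polynomial inequality, which costs a factor of at least $\sqrt{\log n}$. But
$\eps_n$ depends on the exterior of $G$, and its decay is very slow when the
exterior has thin parts. A single inward cusp of high order is already an
obstacle to this method.

We approach the general question through the modulus of continuity of
$\varphi^{-1}$. It measures how thin the parts of $G$ are, and it makes sense
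for every Jordan domain. We find the exact exponent at which convergence for all
domains gives way to divergence. Our proof uses no estimate of $\eps_n$: it
derives the equicontinuity of $\{B_n\}$ directly from (\ref{orth}).

\section{Convergence and Divergence Results}

Let $\psi$ be the conformal mapping of the unit disk $D$ onto $G$, with
$\psi(0)=z_0$ and $\psi'(0)>0$. For $0<\gamma\le1$, we write $G\in\cH_\gamma$ if
there are $C,c>0$ such that
\begin{equation}\label{class}
|\psi(w)-\psi(w')|\le C\exp\left(-c\Big(\log\frac1{|w-w'|}\Big)^{\gamma}\right)
\end{equation}
for all $w,w'\in\ov D$ with $0<|w-w'|<1$. These classes grow as $\gamma$
decreases. The smallest one, $\cH_1$, consists of the Jordan {\it H\"older
domains}.

\begin{thm}\label{thm1}
If $G\in\cH_\gamma$ with $\gamma>1/9$, then $B_n\to\varphi$ uniformly on
$\ov G$. Moreover, for every $A>9/(18\gamma-2)$ there is $C=C(G,z_0,A)$ such that
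\begin{equation}\label{rate}
\|\varphi-B_n\|_\infty\le C\,\eps_n\big(\log(2+1/\eps_n)\big)^{A},
\qquad n\in\N.
\end{equation}
\end{thm}

The right side is read as zero if $\eps_n=0$. The extra factor in (\ref{rate})
depends on $\eps_n$ alone, so that the estimate is effective however slow the
convergence in (\ref{mean}) may be.

Put $d(z):=\dist(z,\C\setminus G)$. Recall that $G$ is a {\it John domain} if
each $z\in G$ can be joined to $z_0$ by a curve on which $d(\zeta)$ is at least
a fixed multiple of the length between $z$ and $\zeta$. Quasidisks form a proper
subclass.

\begin{cor}\label{cor1}
Bieberbach polynomials converge uniformly in every Jordan domain that is a
H\"older domain or a John domain. In particular, this holds if $\partial G$ is
piecewise smooth and has no interior zero angles, whatever the order of tangency
at its exterior zero angles.
\end{cor}

The restriction on $\gamma$ cannot be relaxed, even to include the endpoint.

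\begin{thm}\label{thm2}
There is a Jordan domain $G\in\cH_{1/9}$ such that
$$\limsup_{n\to\infty}|B_n(z)|=\infty$$
for all $z$ in a dense $G_\delta$ subset of $\partial G$.
\end{thm}

Thus {\em uniform convergence holds throughout $\cH_\gamma$ if and only if
$\gamma>1/9$}.

\begin{rem}\label{rem1}
The domain of Theorem \ref{thm2} has no outward cusp of width $O(x^p)$, for any
$p>1$. Its mapping $\psi$ has modulus of continuity $O((\log1/t)^{-s})$ for all
$s>0$. Hence no condition of Dini--Lipschitz type ensures convergence, and
divergence occurs in domains that are much thicker than any power cusp. The
positive results for outward cusps in \cite{AP} and \cite{Pr} use the regularity
of the whole boundary. They are not contained in Theorem \ref{thm1}, and we do
not study the order of tangency at an isolated outward cusp here.
\end{rem}

\section{Equicontinuity of Bieberbach Polynomials}

Behind Theorem \ref{thm1} is a pointwise estimate that does not involve the
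degree. The mean value inequality gives $d(z)|B_n'(z)|\le C$ in any domain, and
we improve it as follows.

\begin{thm}\label{thm3}
Let $G\in\cH_\gamma$ with $\gamma>1/9$, and let $0<\beta<1-1/(9\gamma)$. Then
\begin{equation}\label{point}
d(z)\,|B_n'(z)|\le C\exp\left(-\Big(\log^+\frac1{d(z)}\Big)^{\beta}\right),
\qquad z\in G,\ n\in\N,
\end{equation}
where $C$ is independent of $z$ and $n$.
\end{thm}

\begin{cor}\label{cor2}
If $G\in\cH_\gamma$ and $0<\gamma'<\gamma-1/9$, then the functions
$B_n\circ\psi$ satisfy {\rm(\ref{class})} with the exponent $\gamma'$ and with
constants independent of $n$.
\end{cor}

Informally, the number $9$ arises in this way. Suppose that the measure
$|B_n'|^2dxdy$ concentrates in a disk of radius $e^{-T}$. Choosing one of about
$T$ surrounding annuli, and then one of about $T$ scales inside it, we find a
place where this measure has relative linear density $T^{-2}$. We show that this
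forces $G$ to have relative width at most $(T^{-2})^4$ there. Since it happens
at about $T$ scales, the hyperbolic distance from $z_0$ must reach
$T^{2\cdot4+1}$. The domain of Theorem \ref{thm2} realizes all three steps at
once.

\section{Proofs}

The letters $C,c$ stand for positive constants that may change from line to
line. We write $x\ole y$ for $x\le Cy$, and $x\sim y$ if $x\ole y\ole x$. Let
$D(z,t)$ be the open disk with center $z$ and radius $t$, $D_t:=D(0,t)$, and
$dm:=dxdy/\pi$. For a finite measure $\mu$ and a function $f$, put
$$\cC\mu(z):=\int\frac{d\mu(\zeta)}{z-\zeta},\qquad \cC f:=\cC(f\,dm),\qquad
M\mu(z):=\sup_{t>0}\frac{\mu(D(z,t))}{t}.$$
Integration by parts gives, for $\mu\ge0$,
\begin{equation}\label{ring}
\int_{t_1\le|\zeta-z|<t_2}\frac{d\mu(\zeta)}{|\zeta-z|}\le
\Big(1+\log\frac{t_2}{t_1}\Big)M\mu(z).
\end{equation}
The content $\Lambda(E)$ is the infimum of the sums of radii of open disks
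covering $E$. We use the following classical facts, in which all constants are
absolute.

\begin{itemize}
\item[(A)] The set $\{M\mu>y\}$ can be covered by disks with sum of radii at
most $5\mu(\C)/y$. A compact set $E$ with $\Lambda(E)>0$ carries a probability
measure $\lambda$ such that $\lambda(D(z,t))\ole t/\Lambda(E)$ for all $z,t$
(the covering lemma and Frostman's lemma \cite{Ma}).
\item[(B)] If $f$ has compact support and $1<q\le3/2$, then
$\|\nabla\cC f\|_{L^q}\ole(q-1)^{-1}\|f\|_{L^q}$ and
$\|\cC f\|_{L^6}\ole\|f\|_{L^{3/2}}$, with norms taken over $\C$
\cite[Ch. 4]{AIM}.
\item[(C)] If $E\subset\ov D$ is compact and $\{|w|:w\in E\}$ has length at
least $1/4$, then the harmonic measure of $E$ in $D\setminus E$ at $w$ is at
least $c(1-|w|)$ (Beurling's projection theorem \cite[Ch. III]{GM}).
\item[(D)] $d(\psi(w))\le(1-|w|^2)|\psi'(w)|\le4\,d(\psi(w))$ (Koebe's theorem
\cite[Ch. 1]{Po}).
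\end{itemize}

Our starting point is a form of the familiar relation between an orthogonal
polynomial and its function of the second kind.

\begin{lem}\label{lem1}
Let $p:=B_n'$, $d\nu:=|p|^2\chi_G\,dm$ and
$$V(z):=\cC(\ov p\chi_G)(z)-\frac{\nu(\C)}{z-z_0},\qquad
F(z):=\cC\nu(z)-\frac{\nu(\C)}{z-z_0}.$$
Then $\nu(\C)\le m(G)$ and
\begin{equation}\label{ident}
p(z)V(z)=F(z),\qquad z\in\C\setminus\{z_0\}.
\end{equation}
\end{lem}

\begin{proof}
Compare $B_n$ with $z-z_0$ to get the inequality. For the identity, take
$P(\zeta)=(p(z)-p(\zeta))/(z-\zeta)$ in (\ref{orth}).
\end{proof}

The geometry of $G$ enters through the next lemma. Set $\kappa:=1/\gamma$ and
$d^*(x,t):=\max_{|\zeta-x|=t}d(\zeta)$.

\begin{lem}\label{lem2}
If $G\in\cH_\gamma$, $0<\rho<1/2$ and $\dist(x,G)\le\rho$, then
$$\int_{2\rho<t<|x-z_0|}\frac{dt}{d^*(x,t)}\ole\Big(\log\frac1\rho\Big)^\kappa.$$
\end{lem}

\begin{proof}
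By (\ref{class}), there is $w\in D$ such that $|\psi(w)-x|\le2\rho$ and
$-\log(1-|w|)\ole(\log1/\rho)^\kappa$. The curve $\psi([0,w])$ crosses all
circles in question. The integral of $|d\zeta|/d(\zeta)$ over it is at most
$-4\log(1-|w|)$, by (D).
\end{proof}

We next show that smallness of an analytic function spreads to a set of definite
content near a continuum. The proof adapts the argument behind Lavrentiev's
estimate of harmonic measure by length (see \cite[Ch. VI]{GM}). Related results
on accessible boundary points are found in \cite{KNN}.

\begin{lem}\label{lem3}
There are absolute constants $c_0,\sigma_0\in(0,1/2)$ with the following
property. Let $X$ be a continuum, $0\in X\not\subset D_{10}$, and put
$\rho(z):=\dist(z,X)$. Let $\Gamma$ be an open set with unbounded components
only, which meets every circle $|z|=t$, $1/2\le t\le1$. Suppose that
$0<\sigma<\sigma_0$, $h>0$, and that $f$ is analytic in $\{\rho>\sigma\}$, with
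$|f|\le1$ there and $|f|\le e^{-h}$ on $\Gamma\cap\{\rho>\sigma\}$. Then
$\Lambda(Z)\ge c_0$, where
$$Z:=\ov{D_3}\cap\Big(\big(\ov\Gamma\cap\{\rho\le5\sigma\}\big)\cup
\big\{3\sigma\le\rho\le5\sigma,\ |f|\le e^{-\sigma^4h}\big\}\Big).$$
\end{lem}

\begin{proof}
Take a square grid of side $\sigma$, and let $K$ be the union of its closed
squares that meet $\{\rho\le3\sigma\}$. Then $K$ is a continuum, $\rho\le5\sigma$
on $K$, and $\rho\ge3\sigma$ on $\partial K$. Suppose that $\Lambda(Z)<c_0$.
Cover $Z\cap K$ by finitely many disks meeting $K$, with sum of radii less than
$c_0$. Let $K'$ be the union of $K$ and the closed disks, and let $\mu$ be the
sum of the length measures on their circumferences.

Fix a small absolute $\theta\in(0,1)$, to be specified, and take
$c_0:=\theta/200$. By (A), there is $\zeta_0\in\Gamma\cap\ov D$ with
$M\mu(\zeta_0)\le\theta$. This point is outside the closed disks, on which
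$M\mu\ge2$. Hence it is also outside $K$, and
$r:=\dist(\zeta_0,K')\in(0,1]$.

The component $\Omega$ of $D(\zeta_0,2r)\setminus K'$ containing $\zeta_0$ is
simply connected, and is bounded by finitely many segments and circular arcs.
Split $\partial\Omega$ into the part $E_1$ lying in the closed disks, the part
$E_2$ lying in $\partial K$ outside of them, and the rest $E_3$. Their lengths
are $\ole\theta r$, $\ole r/\sigma$ and $\ole r$, respectively. If $\omega_j$ are
their harmonic measures at $\zeta_0$, then $\omega_1+\omega_2\ge c$ by (C). Let
$g$ map $D$ conformally onto $\Omega$, with $g(0)=\zeta_0$. We have
$$\log r\le\log|g'(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|g'(e^{it})|\,dt.$$
Jensen's inequality, applied on each set $g^{-1}(E_j)$, yields
$$0\le C-\omega_1\log(1/\theta)+\omega_2\log(1/\sigma).$$
For sufficiently small $\theta$, this implies $\omega_2\oge1/\log(1/\sigma)$.
As $E_2$ meets $O(\sigma^{-2})$ sides of the grid, its part on one of them has
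harmonic measure at least $2\sigma^3$. Let $z$ be a point of this part.

The component $\Omega'$ of $D_{10}\cap\{\rho>\sigma\}$ containing $\zeta_0$ is
simply connected, and contains $\Omega$ and $D(z,2\sigma)$. Its Green function
with pole at $z$ is at least $\log2$ on the chosen side, and therefore at least
$\sigma^3$ at $\zeta_0$. Map $\Omega'$ onto $D$, sending $\zeta_0$ to $0$. Then
$z$ goes to a point $w$ with $1-|w|\oge\sigma^3$. A curve in $\Gamma$ leads from
$\zeta_0$ out of $\Omega'$, and its image meets all circles about $0$ in $D$.
Hence (C) gives $\log|f(z)|\le-c\sigma^3h\le-\sigma^4h$. Thus $z$ is a point of
$Z\cap K$ that is not covered, a contradiction.
\end{proof}

We come to the main estimate.

\begin{lem}\label{lem4}
Let $G\in\cH_\gamma$ and $0<\beta<1-\kappa/9$. There is $T_0$ such that
$$|B_n'(a)|<\exp(T-T^\beta),\qquad n\in\N,$$
whenever $d(a)=e^{-T}$ and $T\ge T_0$.
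\end{lem}

\begin{proof}
We use the notation of Lemma \ref{lem1}, and assume that
$|p(a)|\ge\exp(T-T^\beta)$ with $T$ large. All constants and all terms $o(1)$, as
$T\to\infty$, are uniform in $a$ and $n$. Fix $\alpha$ with
$\kappa/9<\alpha<1-\beta$, and put
$$J:=\lfloor T^\alpha\rfloor,\quad \ell:=\log T,\quad \eps:=\ell^3/J^2,\quad
L:=T^\kappa/J,\quad H:=T^{200}.$$
Note that $T^{-2}\le\eps\le1$ and $1\le L\le T^9$.

\smallskip\noindent{\it Step 1. Growth of $p$.}
By Lemma \ref{lem2}, we have $d^*(a,t)\ge e^{-0.9T}$ for all $t<e^{-T/2}$
outside a set of length $e^{-0.8T}$. Since $|p|\ole1/d$ in $G$, the subharmonic
function $u:=\log^+(e|p|/|p(a)|)$ has a zero on each of the corresponding
circles. Hence (C) gives
$$\sup_{D(a,t/2)}u\le(1-c)\sup_{D(a,t)}u,\qquad e^{-3T/4}\le t\le e^{-T/2}.$$
As $u(a)=1$, iteration shows that
\begin{equation}\label{growth}
\max_{|z-a|=t}\log|p(z)|\ge e^{c_1T},\qquad t\ge e^{-T/2},
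\end{equation}
for some $c_1>0$.

\smallskip\noindent{\it Step 2. An annulus of small mass.}
Let $\theta:=1/(J\ell)$, and let $r_0$ maximize $t^{-\theta}\nu(D(a,t))$ over
$t\ge e^{-T/2}$. The mean value inequality gives
$\nu(D(a,t))\ge\exp(-2T^\beta)$ for such $t$. Since $\nu(\C)\ole1$ and
$T^\beta=o(\theta T)$, we obtain $r_0\le e^{-T/4}$.

Put $m_0:=\nu(D(a,r_0))$, $\delta:=c_0/6$ and $r:=r_0/\delta$. We pass to the
variable $(z-a)/r$, and replace $p,V,F,\nu$ by $rp/\sqrt{m_0}$, $V/\sqrt{m_0}$,
$rF/m_0$, $\nu/m_0$, without changing notation. The relations (\ref{ident}) and
$d\nu=|p|^2\chi_G\,dm$ are preserved, and now
\begin{equation}\label{slow}
\nu(D_\delta)=1,\qquad \nu(D_t)\le(t/\delta)^\theta,\quad t\ge\delta.
\end{equation}
Let $G_0:=G\cap(D_{10}\setminus D_\delta)$ and $\nu_0:=\nu|_{G_0}$. Then
$\nu_0(\C)\ole1/(J\ell)$. In the annulus $2\delta\le|z|\le5$ we have
\begin{equation}\label{split}
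\begin{aligned}
F&=F_0+\cC\nu_0, &\qquad& 1/11\le|F_0|\ole1,\\
V&=V_0+\cC(\ov p\chi_{G_0}), && |V_0'|\ole1,
\end{aligned}
\end{equation}
with analytic $F_0$ and $V_0$. Indeed, $\Re(z/(z-\zeta))\ge1/2$ for
$|\zeta|<|z|$, so that $D_\delta$ contributes to $F_0$ a term of modulus between
$1/10$ and $1/\delta$. The exterior of $D_{10}$ contributes $O(\theta)$ by
(\ref{slow}), and the pole contributes $O(r/m_0)=o(1)$. The bound for $V_0'$
follows from $\int_{G\cap D_t}|p|\,dm\le t\,\nu(D_t)^{1/2}$ and (\ref{slow}),
the contribution of the pole being $O(r/\sqrt{m_0})$.

\smallskip\noindent{\it Step 3. Choice of a point and a scale.}
Let $\sigma:=2^{-3J}$, $h:=e^{c_1T}/2$ and $\Gamma:=\{\log|p|>h\}$. Outside the
$\sigma$-neighborhood of $G$, the definitions give
$$|F|\ole(\sigma m_0)^{-1},\qquad |V|\ole(\sigma r\sqrt{m_0})^{-1},$$
so that $|F|,|V|\le e^T$ there. In view of (\ref{ident}), (\ref{growth}) and the
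maximum principle, Lemma \ref{lem3} applies to $X=\ov G$ and $f=e^{-T}V$. By
(A), the set $Z\setminus D_{3\delta}$ carries a probability measure $\lambda$
such that
\begin{equation}\label{weak}
\lambda(\{M\mu>y\})\ole\mu(\C)/y
\end{equation}
for all finite measures $\mu\ge0$ and all $y>0$.

Cover $\{M\nu_0>\ell^{-2}\}$ by disks $\Delta_i$ with radii $r_i$, where
$\sum r_i\ole\ell/J$. From now on, $\mu$ is the sum of the length measures on
the circles $\partial\Delta_i$. For $s=2^{-j}$, $J\le j<2J$, let $\mu_s$ be the
same sum over the disks with $1/H\le r_i/s\le H$, and let $\nu_s$ be the
restriction of $\nu$ to
$$E_s:=\{z\in G_0:\ 1/H\le s^{1/2}|p(z)|\le H\}.$$
Each disk and each point is used for $O(\ell)$ values of $s$. Hence
$\sum_s(\nu_s+\mu_s)(\C)\ole\ell^2/J$, and (\ref{weak}) gives
$$\sum_s\lambda(\{M(\nu_s+\mu_s)>\eps\})\ole J/\ell.$$
Using (\ref{weak}) twice more, we find $z_1\in Z\setminus D_{3\delta}$ such that
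\begin{equation}\label{good}
M\nu_0(z_1)\le\frac1{J\sqrt\ell},\qquad M\mu(z_1)\le\frac1\ell,\qquad
M(\nu_s+\mu_s)(z_1)\le\eps,
\end{equation}
the last inequality being true for at least $J/2$ values of $s$. Apply Lemma
\ref{lem2} in the original variable, with $\rho=5\sigma r\ge e^{-T}$. The
integral there is invariant under scaling, so that one of these $s$ satisfies
\begin{equation}\label{thick}
\int_s^{2s}\frac{dt}{d^*(z_1,t)}\ole L.
\end{equation}

We claim that $|p(z_1)|\ge e^{2T}$. This is clear if $z_1\in\ov\Gamma$.
Otherwise $|V(z_1)|\le\exp(T-\sigma^4h)\le e^{-3T}$ and
$\dist(z_1,G)\ge3\sigma$. Then $\cC\nu_0(z_1)=o(1)$ by (\ref{ring}) and
(\ref{good}), and the claim follows from (\ref{ident}) and (\ref{split}).

We rescale once more, passing to the variable $(z-z_1)/s$. The functions
$p,V,F$ are replaced by $s^{1/2}p$, $s^{-1/2}V$, $F$, and the measures
$\nu,\nu_0,\nu_s,\mu,\mu_s$ are divided by $s$. Then (\ref{ident}) is preserved,
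and so are the values of the maximal functions. Now $z_1=0$, $|p(0)|\ge e^T$, and
$E:=E_s=G_0\cap\{1/H\le|p|\le H\}$. Also, (\ref{split}) holds in $D_H$, with
$|V_0'|\ole s^{1/2}$, and $\nu_0$ is carried by $D_{13/s}$. In the rest of the
proof, $1\le R\le T^{10}$.

\smallskip\noindent{\it Step 4. A lower bound for $F$.}
Let $z\in D_{T^{10}}$ lie outside all $\Delta_i$. Split $\cC\nu_0(z)$ into the
integrals over $|\zeta-z|<1/H$, $1/H\le|\zeta-z|<H$ and $|\zeta-z|\ge H$. By
(\ref{ring}), the second one is $O(\ell\cdot\ell^{-2})$, and the third one is
$O(J\,M\nu_0(0))=o(1)$. The first one has norm $O(T^{10}/H)$ in
$L^1(D_{T^{10}})$. Therefore
\begin{equation}\label{Flow}
|F|\ge1/20\quad\text{in }D_{T^{10}}\setminus\Big(S\cup\bigcup_i\Delta_i\Big),
\qquad\text{where } m(S)\ole T^{-190}.
\end{equation}
Since $M\mu(0)\le1/\ell$, the disks $\Delta_i$ that meet $D_R$ have radii at
most $R$, and the sum of their radii is $O(R/\ell)$. For those with radii at
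least $1/H$, this sum is $O(\eps R)$ by (\ref{good}). It follows that
\begin{equation}\label{Farea}
m(D_R\cap\{|F|<1/20\})\ole(\eps R)^2+R/H+T^{-190}\ole(\eps R)^2.
\end{equation}

\smallskip\noindent{\it Step 5. A first bound for $V$.}
Let $f_1$ and $f_2$ be the restrictions of $\ov p$ to $E\cap D_{T^{20}}$ and to
$(G_0\setminus E)\cap D_{T^{20}}$, extended by zero. Write $V=V_1+V_2+V_3$, where
$V_1:=\cC f_1$ and $V_2:=\cC f_2$. Considering separately $|p|<1/H$ and $|p|>H$,
we have
$$\int|f_2|^{3/2}dm\le T^{40}H^{-3/2}+T^{20}H^{-1/2}\ole T^{-80}.$$
Furthermore, $\int_{G_0\cap D_t}|p|\,dm\le t^{3/2}$ for all $t$, by
(\ref{good}). Hence (B) and summation over dyadic annuli give
\begin{equation}\label{V23}
\|V_2\|_{L^6}+\|\nabla V_2\|_{L^{3/2}}\ole T^{-50},\qquad
|V_3'|\ole T^{-10}\quad\text{in }D_{T^{10}}.
\end{equation}
Set $I(t):=\int_{D_t}|f_1|\,dm$, so that $I(t)\le t(\eps t)^{1/2}$. The part of
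$f_1$ outside $D_{2R}$ thus contributes $O((\eps R)^{1/2})$ to the oscillation of
$V_1$ on $D_R$. The part inside $D_{2R}$ contributes $O(\ell(\eps R)^{1/2})$ to
$V_1(z)$, $z\in D_R$. To see this, use $|f_1|\le H$ for $|\zeta-z|<H^{-2}$, and
the Cauchy--Schwarz inequality elsewhere. Since $RT^{-10}\le(\eps R)^{1/2}$, we
conclude that
\begin{equation}\label{osc}
\operatorname*{osc}_{D_R}\,(V_1+V_3)\ole\ell(\eps R)^{1/2}.
\end{equation}

Let us say that an estimate holds on {\it most circles} if it holds on $|z|=t$
for all $t\in(1,2)$ outside a set of length $1/100$. By (\ref{ring}),
(\ref{split}) and (\ref{good}), we have $\int_{D_2}|F|\,dm\ole1$. So the mean of
$|F|$ is $O(1)$ on most circles. On the other hand, the mean of $|p|$ on every
circle is at least $|p(0)|\ge e^T$. Hence (\ref{ident}) implies
\begin{equation}\label{Vmin}
\min_{|z|=t}|V(z)|\ole e^{-T}\quad\text{on most circles}.
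\end{equation}
The oscillation of a function on a circle does not exceed the integral of the
modulus of its gradient over this circle. Thus $|V_2|\ole T^{-50}$ on most
circles, by (\ref{V23}), and $|V_1+V_3|\ole T^{-50}$ at some point of $D_2$.
Combining this with (\ref{V23}) and (\ref{osc}), we obtain
\begin{equation}\label{Vfirst}
|V|\ole\ell(\eps R)^{1/2}\quad\text{in $D_R$, outside a set of area }
O(T^{-290}).
\end{equation}

\smallskip\noindent{\it Step 6. An improved bound for $V$.}
By (\ref{ident}), (\ref{Farea}) and (\ref{Vfirst}), we have
$|p|\ole\ell(\eps R)^{1/2}|p|^2$ in $D_R$, outside a set of area
$O((\eps R)^2)$. Using the Cauchy--Schwarz inequality on that set, we get
$$I(R)\ole\ell(\eps R)^{3/2},\qquad 1\le R\le T^{10}.$$
Consequently, the part of $f_1$ outside $D_4$ contributes to $|\nabla V_1|$ in
$D_2$ at most
$$C\sum_{k\ge3}4^{-k}I(2^k)\ole\ell\eps^{3/2}+T^{-5}\ole\ell\eps^{3/2}.$$
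For the remaining part, apply (B) with $q=1+1/\ell$, noting that
$$\|f_1\chi_{D_4}\|_{L^q}\ole H^{1-1/q}I(4)^{1/q}\ole\ell\eps^{3/2}.$$
Together with (\ref{V23}), this gives
$\int_{D_2}|\nabla V|\,dm\ole\ell^2\eps^{3/2}$. By (\ref{Vmin}),
\begin{equation}\label{Vsecond}
|V|\ole\ell^2\eps^{3/2}\quad\text{on most circles}.
\end{equation}

\smallskip\noindent{\it Step 7. Conclusion.}
Most circles miss all $\Delta_i$, by Step 4, and contain an arc in $G$ of length
$\oge1/L$, by (\ref{thick}). Intersect $G$ with the circles that have these two
properties and satisfy (\ref{Vsecond}). We obtain a set of area
$\oge1/L\ge T^{-9}$. Remove from it $S$ and the points with $|p|>H$, which have
total area $O(T^{-190})$. On what remains,
$|p|\oge\ell^{-2}\eps^{-3/2}$ by (\ref{ident}), (\ref{Flow}) and
(\ref{Vsecond}). In particular, the remaining set lies in $E$, and
$$2\eps\ge\nu_s(D_2)\oge L^{-1}\ell^{-4}\eps^{-3}.$$
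Thus $1\ole L\ell^4\eps^4=T^\kappa J^{-9}\ell^{16}$. This is impossible for large
$T$, because $9\alpha>\kappa$.
\end{proof}

We now prepare the example. The plan is to prescribe a polynomial $p$ first, and
to attach thin trees through its zeros to a given domain. Small disks near the
zeros are then adjusted so that $p$ becomes a multiple of some $B_n'$. The use
of added masses to produce large orthogonal polynomials goes back to Rakhmanov's
work on Steklov's problem \cite{Ra}.

Fix a large integer $b$ once and for all. Constants depending only on $b$ are
regarded as absolute. Let $T$ be large, and let $J$ now be any integer with
$b^J\ge T$. Put
$$t_j:=T+j,\quad \lambda:=\tfrac12\log b,\quad
A_j^2:=b^{j+1}(t_{j+1}/T)^{13/2},\quad n_j:=1+b+\dots+b^j,$$
where $A_j>0$ and $A_{-1}=1$, and consider the lacunary polynomial
$$Q_0(y):=1+\sum_{j=0}^J(-1)^{j+1}A_j\,y^{n_j}.$$
With $y=e^\xi$, the ratios of its consecutive terms are
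$-(A_j/A_{j-1})e^{b^j\xi}$, where $A_j/A_{j-1}=e^\lambda(1+O(1/T))$. So two terms
dominate in the strip $|b^j\Re\,\xi+\lambda|\le2$, and there
\begin{equation}\label{dom}
Q_0(e^\xi)=\pm A_{j-1}e^{n_{j-1}\xi}
\big(1-e^{\lambda+b^j\xi}+O(b^{-1/2})\big),\qquad n_{-1}:=0.
\end{equation}
By Rouch\'e's theorem, $Q_0(e^\xi)$ has simple zeros
$$\xi_{j,k}=b^{-j}\big(-\lambda+2\pi ik+O(b^{-1/2})\big),\qquad 0\le j\le J,\
k\in\Z.$$
In these two formulas the $O$-constants do not depend on $b$. Counting degrees
shows that there are no other zeros, and $\xi_{j,0}$ is real by symmetry.

For $j\ge1$, join $\xi_{j,k}$ to $\xi_{j-1,\lfloor k/b\rfloor}$ by a segment,
called an edge of generation $j$. For large $b$ the edges are almost horizontal.
The left ends and the right ends of the edges of one generation are ordered in
the same way. Hence we get a $2\pi i$-periodic family of disjoint trees, with
roots $\xi_{0,k}$. An edge of generation $j$ has length $\sim b^{-j}$. Edges with
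a common vertex form an angle $\oge1$, and the distance between any other two
edges is $\oge$ the length of the longer one.

Next we move one zero in almost every generation. For $j\le J$ with $b^j\ge T$,
set $m_j:=(b\,t_j/t_{j+1})^{1/2}$ and $\xi_j':=m_j\xi_{j,0}$. This point lies on
the edge $[\xi_{j-1,0},\xi_{j,0}]$, at distance $\sim b^{-j}$ from its ends.
Define
$$Q(y):=Q_0(y)\prod_{T\le b^j\le b^J}
\frac{1-ye^{-\xi_j'}}{1-ye^{-\xi_{j,0}}}.$$
The trees stay unchanged. Each zero $v$ of $Q(e^\xi)$ has a generation $j=j(v)$
and, if $j\ge1$, lies on exactly one edge $e_v$ of this generation. Choose an
integer $h=h(v)\in[0,j]$ with $\dist(v,2\pi i\Z)\sim b^{-h}$, and put
$$l_v:=b^{-j},\qquad u_h:=1+b^h/t_h,\qquad
a_v:=\big(b^j(t_j/T)^{13/2}u_h\big)^{1/2}.$$

\begin{lem}\label{lem5}
With absolute constants, $|Q(e^\xi)-1|\ole e^{\Re\,\xi}$ for $\Re\,\xi\le-1$, and
$$\Big|\frac{d}{d\xi}Q(e^\xi)\Big|_{\xi=v}\sim\frac{a_v}{l_v}$$
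at each zero $v$. If $j(v)\ge1$, then $|Q(e^\xi)|\ole a_v$ for
$\dist(\xi,e_v)\le l_v/2$.
\end{lem}

\begin{proof}
For $Q_0$, the last two estimates hold with $A_j$ in place of $a_v$, by
(\ref{dom}) and summation of the terms. To estimate the product, let
$|\Im\,\xi|\le\pi$ and $|\xi|\sim b^{-h}$. Its factor with index $k$ equals
$m_k(1+O(b^{k-h}+b^{-k}))$ for $k<h-C$, and $1+O(b^{h-k})$ for $k>h+C$. There are
boundedly many other factors. Their moduli are
$\sim|\xi-\xi_k'|/|\xi-\xi_{k,0}|$, so that they only exchange the old zeros for
the new ones. Since $\prod_{k<h,\,b^k\ge T}m_k^2\sim u_h$ and
$A_j^2u_h\sim a_v^2$, both estimates follow. Similarly, $|Q(y)|\ole1$ for
$|y|\le1/e$, and the first estimate follows from $Q(0)=1$.
\end{proof}

\begin{lem}\label{lem6}
There is an absolute constant $C_0$ with the following property. If $G\ni z_0$ is
bounded by an analytic Jordan curve, then there are $d_0>0$ and simply connected
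domains $G_N\supset G$, defined for all large $N$, such that:
\begin{itemize}
\item[(a)] $G_N$ lies in an $o(1)$-neighborhood of $G$, as $N\to\infty$.
\item[(b)] Let $d_N(z):=\dist(z,\C\setminus G_N)$. If $0<d_N(z)<d_0$, then $z$
can be joined to $z_0$ by a curve with
$\int|d\zeta|/d_N(\zeta)\le C_0(\log1/d_N(z))^9$.
\item[(c)] Some Bieberbach polynomial of $G_N$ exceeds $N$ in modulus on $N$
closed disks of radii $o(1)$. Each of them meets both $G_N$ and
$\C\setminus\ov{G_N}$, and each point of $\partial G$ is within $o(1)$ of one of
them.
\end{itemize}
\end{lem}

\begin{proof}
Take $T:=\log N$. In this proof the constants in $\ole$ and $\sim$ are absolute.
The terms $O_G(\cdot)$ and $o(\cdot)$ may depend on $G$ and $z_0$, but they are
uniform in $J$, which is chosen last.

\smallskip\noindent{\it Step 1. The polynomial.}
Let $\Phi$ map the exterior of $G$ conformally onto $\{|w|>1\}$, with
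$\Phi(\infty)=\infty$, and let $F_N$ be the Faber polynomial of degree $N$. In a
fixed neighborhood of $\partial G$, the ratio $F_N/\Phi^N$ tends to $1$
geometrically. There are also polynomials $\Pi=\Pi_N$, of degree less than $N$,
that tend to $\varphi'$ geometrically in a neighborhood of $\ov G$ (see
\cite{Ga1}). Put $Y:=N^{-4}F_N$. Then
$$\xi:=\log Y=N\log\Phi-4T+o(1)$$
is a conformal coordinate near $\partial G$, with values in the cylinder
$\C/2\pi iN\Z$. We use it for $-6T\le\Re\,\xi\le1$, and denote its inverse by
$z(\xi)$. Up to a geometrically small error in all derivatives, $z(\xi)$ equals
$\Phi^{-1}(e^{(\xi+4T)/N})$, and $\partial G$ is the line $\Re\,\xi=-4T$. Define
$$p:=(\Pi-KY)\,Q(Y),\qquad \tilde p(\xi):=p(z(\xi)),$$
with a large constant $K=K(G)$. By Lemma \ref{lem5},
\begin{equation}\label{body}
p=\varphi'+O_G(N^{-4})\quad\text{on }\ov G.
\end{equation}

Since $\varphi'$ has no zeros near $\ov G$, the function $\log\Pi(z(\xi))$ is
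single-valued and bounded, with derivative $O_G(1/N)$. By the contraction
principle, the equations
$$\xi=2\pi ik-\log K+\log\Pi(z(\xi)),\qquad k\bmod N,$$
have solutions $\omega_k$, and $\omega_{k+1}-\omega_k=2\pi i+O_G(1/N)$. They give
all $N$ zeros of $\Pi-KY$. Thus all zeros of $p$ are simple, and correspond to
the points $\omega_k$ and to the zeros of $Q(e^\xi)$ on the cylinder. We take $K$
so large that $\Re\,\omega_k<-3\lambda$, $|Q(e^{\omega_k})|\ge1/2$, the segments
$[\omega_k,\xi_{0,k}]$ have slopes at most $1$ in modulus, and
$|\Pi|\le Ke^{-2\lambda}/2$. Then $|\Pi-KY|\sim K$ for
$-2\lambda\le\Re\,\xi\le0$, and $|\tilde p|\ole K$ for $\Re\,\xi\le-1$.

\smallskip\noindent{\it Step 2. The domain.}
Attach a stalk to each of the $N$ trees on the cylinder. It runs horizontally
from the line $\Re\,\xi=-5T$ to $\omega_k$, and then straight to $\xi_{0,k}$. The
stalks have length $\ole T$, and consecutive ones are at distance $\sim1$. Let
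$$\eta_j:=\vartheta\,t_j^{-2},$$
where $\vartheta>0$ is a small absolute constant, to be chosen. Replace every
edge of generation $j$ by its open $\eta_j^4b^{-j}$-neighborhood, and every stalk
by its open $\eta_0^4$-neighborhood. For each zero $v$ of $\tilde p$, add the disk
$$\Delta_v:=D(v+\tau_v\rho_v/2,\ \rho_v),\qquad \tau_v\in\ov D.$$
Here $\rho_v:=\eta_{j(v)}l_v$ for the zeros of $Q(e^\xi)$, and
$\rho_v:=K_1\eta_0$ for $v=\omega_k$, with a large $K_1=K_1(G)$. For
$v=\omega_k$ we also set $j(v)=h(v)=0$ and $l_v=1$.

Let $G(\tau)$ be the union of $G$ and the images of all these pieces under
$z(\xi)$. For large $N$ the pieces overlap only near the vertices and the zeros,
and their union is locally starlike with respect to each such point. Each stalk
crosses $\partial G$ once. Hence $G(\tau)$ is simply connected, and it satisfies
(a).

\smallskip\noindent{\it Step 3. Orthogonality.}
We shall find $\tau=(\tau_v)$ such that
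\begin{equation}\label{Iv}
I_v(\tau):=\iint_{G(\tau)}|p(z)|^2\,\frac{z-z_0}{z-z(v)}\,dxdy=0
\quad\text{for all }v.
\end{equation}
Let $n:=\deg p$. The polynomials $p(z)(z-z_0)/(z-z(v))$ span all polynomials of
degree at most $n$ that vanish at $z_0$. So (\ref{Iv}) and (\ref{orth}) will show
that $p/p(z_0)=B_{n+1}'$ for the domain $G(\tau)$.

Put $g_v:=(z(v)-z_0)\ov{z'(v)}$, so that $1/g_v=O_G(N)$. The description of
$z(\xi)$ in Step 1 gives, for $|\Im(\xi-v)|\le\pi N$,
\begin{equation}\label{kernel}
\frac{z(\xi)-z_0}{z(\xi)-z(v)}\,|z'(\xi)|^2
=g_v\Big(\frac1{\xi-v}+O_G(1/N)\Big).
\end{equation}
On $\Delta_v$ we have $\tilde p(\xi)=\tilde p'(v)(\xi-v)(1+o(1))$. Hence the
contribution of $\Delta_v$ to $I_v/g_v$ is
\begin{equation}\label{own}
\frac\pi2\,|\tilde p'(v)|^2\rho_v^3\,\big(\ov{\tau_v}+o(1)\big).
\end{equation}
Write $j=j(v)$, $h=h(v)$ and $W:=K^2\vartheta^3T^{-13/2}$. By Lemma \ref{lem5},
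or by the choice of $K_1$ if $v=\omega_k$,
\begin{equation}\label{ownsize}
|\tilde p'(v)|^2\rho_v^3\oge W\,t_j^{1/2}u_h.
\end{equation}

We estimate the other pieces in absolute value. Let $v'$ be a zero of
$Q(e^\xi)$, with indices $j'$ and $h'$. The integral of $|\tilde p|^2$ over
$\Delta_{v'}$ and the thickened edge $e_{v'}$ is
$$\ole K^2a_{v'}^2\,l_{v'}^2\,\eta_{j'}^4
=\vartheta W\,t_{j'}^{-3/2}u_{h'}\,l_{v'}.$$
Apart from $\Delta_v$ and the edges through $v$, such a piece is at distance
$\oge|v-v'|+l_v+l_{v'}$ from $v$. On the edges through $v$, the zero of
$\tilde p$ cancels the pole of $1/(\xi-v)$. Thus the total contribution of these
pieces, other than $\Delta_v$, against the kernel $1/(\xi-v)$ is
$\ole\vartheta W\Sigma$, where
$$\Sigma:=\sum_{v'}\frac{t_{j'}^{-3/2}\,u_{h'}\,l_{v'}}{|v-v'|+l_v+l_{v'}}.$$
We claim that
\begin{equation}\label{schur}
\Sigma\ole t_j^{1/2}u_h.
\end{equation}
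The zeros of generation $j'$ are spaced by $\sim b^{-j'}$ around a cylinder of
circumference $2\pi e^T$. Therefore
$$\sum_{j(v')=j'}\frac{l_{v'}}{|v-v'|+l_v+l_{v'}}\ole\min(t_j,t_{j'}),\qquad
\sum_{j'}t_{j'}^{-3/2}\min(t_j,t_{j'})\ole t_j^{1/2}.$$
This takes care of the terms with $h'\le h+C$, for which $u_{h'}\ole u_h$, and of
the summand $1$ in $u_{h'}=1+b^{h'}/t_{h'}$ for all other terms. If $h'>h+C$,
then $v'$ is within $O(b^{-h'})$ of a point $2\pi ik$, and
$|v-v'|\sim|v-2\pi ik|$. For fixed $k$, $h'$ and $j'\ge h'$, the sum of $l_{v'}$
over such zeros is $\ole b^{-h'}$. So the rest of $\Sigma$ is
$$\ole\sum_{k\bmod N}\frac1{|v-2\pi ik|}\ \sum_{h'>h}\frac1{t_{h'}}
\sum_{j'\ge h'}t_{j'}^{-3/2}\ole(b^h+T)\,t_h^{-1/2}\le t_j^{1/2}u_h,$$
which proves (\ref{schur}).

On the stalks, $|\tilde p(\xi)|\ole K\min(1,|\xi-v|)$. They contribute
$$\ole K^2\eta_0^4\,T\log N=\vartheta WT^{1/2}.$$
The disks $\Delta_{\omega_k}\ne\Delta_v$ contribute
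$O_G(\eta_0^4T)=o(WT^{1/2})$. The integral of $|\tilde p|^2$ over one whole tree,
with its stalk and disks, is at most
$$C\vartheta W\sum_{j'}t_{j'}^{-3/2}\Big(1+\sum_{h'\le j'}\frac1{t_{h'}}\Big)
+O_G(\eta_0^4T)=O_G(WT^{-1/2}).$$
So the term $O_G(1/N)$ in (\ref{kernel}) also contributes $o(WT^{1/2})$.
Finally,
$$\iint_G|\varphi'(z)|^2\,\frac{z-z_0}{z-z(v)}\,dxdy=0,$$
by the mean value theorem in the disk $\varphi(G)$. In view of (\ref{body}), the
contribution of $G$ to $I_v/g_v$ is $O_G(N^{-3})=o(WT^{1/2})$.

Comparing these bounds with (\ref{own}) and (\ref{ownsize}), we can fix an
absolute $\vartheta$ such that, for all large $N$,
$$I_v(\tau)=\frac\pi2\,g_v|\tilde p'(v)|^2\rho_v^3\,
\big(\ov{\tau_v}+R_v(\tau)\big),\qquad |R_v(\tau)|\le1.$$
The functions $R_v$ are continuous on the closed polydisk. By Brouwer's theorem,
the mapping $\tau\mapsto(-\ov{R_v(\tau)})_v$ has a fixed point. It solves
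(\ref{Iv}), and we set $G_N:=G(\tau)$.

\smallskip\noindent{\it Step 4. Properties {\rm(b)} and {\rm(c)}.}
If $z\in G$ is near $\partial G$, we start along the inner normal and reach $z_0$
with $\int|d\zeta|/d_N=O_G(\log1/d_N(z))$. This suffices when $d_0=d_0(G)$ is
small. Now let $z\notin G$ belong to a piece of generation $j$, the stalks being
counted in generation $0$. Then $d_N(z)=O_G(b^{-j}/N)$, so that
$t_j\ole\log1/d_N(z)$. Go from $z$ to the axis of its piece, passing through the
center in the case of a disk. Then follow the tree and the stalk into $G$, and go
on to $z_0$. Since $z(\xi)$ is locally close to a similarity, the integral is at
most
$$C\Big(\log\frac1{d_N(z)}+\sum_{k=1}^j\eta_k^{-4}+T\eta_0^{-4}\Big)+O_G(T)
\ole\log\frac1{d_N(z)}+\vartheta^{-4}t_j^9.$$
This proves (b).

Let $B(\xi):=B_{n+1}(z(\xi))$ and $v:=\xi_J'+2\pi ik$, so that $j(v)=J$ and
$u_{h(v)}\oge b^J/t_J$. Put $\Theta:=K|z'(v)|\,a_vl_v$. By Lemma \ref{lem5},
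$$|B'|\ole\Theta/l_v\ \text{ in }D(v,l_v/2),\qquad B'(v)=0,\qquad
|B''(v)|\sim\Theta/l_v^2.$$
Taylor's formula shows that $|B|\oge\Theta$ at some point of
$e_v\cap D(v,l_v/4)$, and hence on a disk of radius $cl_v$ about this point. The
image of this disk contains a disk of comparable size, centered in $G_N$. As
$\eta_J=o(1)$, the latter meets the exterior of $G_N$. Finally,
$$a_v^2l_v^2\oge t_J^{11/2}T^{-13/2}\to\infty,\qquad J\to\infty.$$
Taking $J$ large enough for the given $N$, and $k=1,\dots,N$, we obtain (c).
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm1}.}
Choose $\beta\in(0,1-\kappa/9)$ with $1/(2\gamma\beta)\le A$. For $w\in D$, write
$x(w):=-\log(1-|w|)$. By (\ref{class}), we have
$d(\psi(w))\ole\exp(-c\,x(w)^\gamma)$. Combining this with (D), Lemma
\ref{lem4} and the bound $d\,|B_n'|\ole1$, we obtain
\begin{equation}\label{bloch}
(1-|w|)\,|(B_n\circ\psi)'(w)|\ole\exp\big(-c\,x(w)^{\gamma\beta}\big).
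\end{equation}
Since $\varphi\circ\psi$ is linear, $f:=(\varphi-B_n)\circ\psi$ satisfies the same
estimate. Furthermore, $f(0)=0$ and $\iint_D|f'|^2dxdy=\eps_n^2$. The
Cauchy--Schwarz inequality for the Taylor series of $f$ gives
$|f(w)|\le\eps_n\,x(w)^{1/2}$. We use this for $x(w)\le X$, and integrate $f'$
along the radii beyond. Thus
$$\|\varphi-B_n\|_\infty\ole\eps_nX^{1/2}+\exp(-cX^{\gamma\beta}),\qquad X\ge1.$$
The choice $X=C(\log(2+1/\eps_n))^{1/(\gamma\beta)}$ gives (\ref{rate}). Uniform
convergence follows from (\ref{mean}).
\hfill\qed

\medskip\noindent{\bf Proof of Corollary \ref{cor1}.}
A Jordan John domain belongs to $\cH_1$ \cite[Ch. 5]{Po}. A piecewise smooth
domain with all interior angles in $(0,2\pi]$ satisfies an interior cone
condition, and so it is a John domain.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm2}.}
We iterate Lemma \ref{lem6} with $z_0=0$. As in \cite{Ke} and \cite{AP}, we use
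the fact that a Bieberbach polynomial of fixed degree depends continuously on the
area moments of the domain. Let $c_2:=\frac12\min(1,(2C_0)^{-1/9})$. Consider the
class $\mathcal F$ of univalent functions in $D$ with $\psi(0)=0$, $\psi'(0)>0$
and
\begin{equation}\label{family}
|\psi'(w)|<\frac2{1-|w|}\exp\big(-c_2(1+x(w))^{1/9}\big),\qquad w\in D.
\end{equation}
The right side increases with $|w|$ and exceeds $1$. So $\mathcal F$ contains the
identity, and contains the dilations $\psi(tw)$, $0<t<1$, of its members. By
integration along radii and circular arcs, all members of $\mathcal F$ satisfy
(\ref{class}) with $\gamma=1/9$ and with common constants.

We say that a univalent function $\psi$, continuous on $\ov D$ and with
$\psi(0)=0$, has property $(P_k)$ if the following holds. Some Bieberbach
polynomial of $\psi(D)$ exceeds $k$ in modulus on finitely many closed disks of
radii less than $1/k$. Each disk meets both $\psi(D)$ and
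$\C\setminus\psi(\ov D)$, and their open $1/k$-neighborhoods cover
$\psi(\partial D)$. If $\psi$ is conformal in a neighborhood of $\ov D$, then
$(P_k)$ is stable under small uniform perturbations of $\psi$. Indeed, by the
argument principle, they change the domain only in a thin neighborhood of its
boundary.

Let $\psi\in\mathcal F$ be conformal in a neighborhood of $\ov D$. Apply Lemma
\ref{lem6} to $G=\psi(D)$, and let $\psi^N$ be the normalized mapping of $D$ onto
$G_N$. By (a) and Carath\'eodory's kernel theorem, $\psi^N\to\psi$ locally
uniformly. For large $N$, the sets $\{d_N\ge d_0\}$ lie in a fixed compact subset
of $G$. As $G\subset G_N$, the Schwarz lemma gives $x_0$, independent of $N$,
such that $d_N(\psi^N(w))<d_0$ for $x(w)\ge x_0$. By (D), the integral in (b) is
at least $x(w)/2$ for $z=\psi^N(w)$. Hence
$$(1-|w|)\,|(\psi^N)'(w)|\le4\exp\big(-(x(w)/2C_0)^{1/9}\big),\qquad
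x(w)\ge x_0.$$
This implies (\ref{family}) outside a fixed compact subset of $D$. On that
subset, (\ref{family}) holds for large $N$ by the locally uniform convergence.
Thus $\psi^N\in\mathcal F$, and $\psi^N\to\psi$ uniformly on $\ov D$ by
equicontinuity. Given $k$, take $N$ large and then $t$ close to $1$. The function
$\psi^N(tw)$ belongs to $\mathcal F$, is conformal near $\ov D$, is as close to
$\psi$ as we please, and has property $(P_k)$ by (c).

Starting from the identity, we construct in this way functions
$\psi_k\in\mathcal F$ with property $(P_k)$, $k\in\N$. After each step, choose
$\delta_k\in(0,1)$ so that every univalent function within $\delta_k$ of $\psi_k$
on $\ov D$, vanishing at $0$, has property $(P_k)$ and takes distinct values at
any two points of $\ov D$ at distance at least $1/k$. We require that
$$\max_{\ov D}|\psi_{k+1}-\psi_k|<2^{-k-1}\min(\delta_1,\dots,\delta_k).$$
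The limit $\psi$ is injective on $\ov D$, satisfies (\ref{class}) with
$\gamma=1/9$, and has all properties $(P_k)$. So $G:=\psi(D)$ is a Jordan domain
in $\cH_{1/9}$, and each set $\{z\in\partial G:\sup_n|B_n(z)|>k\}$ is open and
dense in $\partial G$. Baire's theorem completes the proof.
\hfill\qed

\medskip\noindent{\bf Proof of Remark \ref{rem1}.}
At the tip $x$ of such a cusp we would have $d^*(x,t)\ole t^p$ for small $t$.
Lemma \ref{lem2} would then give $\rho^{1-p}\ole(\log1/\rho)^9$, which fails as
$\rho\to0$. The bound for the modulus of continuity is immediate from
(\ref{class}).
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm3}.}
If $d(z)\le e^{-T_0}$, then (\ref{point}) is Lemma \ref{lem4}. Otherwise it
follows from $d(z)|B_n'(z)|\le m(G)^{1/2}$.
\hfill\qed

\medskip\noindent{\bf Proof of Corollary \ref{cor2}.}
Choose $\beta<1-\kappa/9$ with $\gamma\beta>\gamma'$, and let $t:=|w-w'|$.
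Integrate (\ref{bloch}) along the polygonal line through $w$, $(1-t)w$,
$(1-t)w'$ and $w'$. Each of its three segments contributes
$O(\exp(-c(\log1/t)^{\gamma\beta}))$, uniformly in $n$.
\hfill\qed

\end{document}
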